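\documentclass[11pt]{article}
\usepackage[left=0.8in,right=0.8in,top=0.8in,bottom=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Df}{\mathfrak D}
\newcommand{\yy}{\mathsf y}
\newcommand{\bb}{\mathsf b}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\diam}{diam}
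\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Lower bounds and failure of the Freidlin--Wentzell\\ large deviation principle for Markov cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the small noise behaviour of stationary measures of SPDEs whose coefficients are driven by an ergodic flow. Liu, Lu, Shi and Wang proved a Freidlin--Wentzell upper bound for these measures, and the matching lower bound when the deterministic pullback attractor is a single point.

We first prove a lower bound for every attractor. It differs from the upper bound by one deterministic constant, the cost of steering across the attractor. For the two-dimensional Navier--Stokes equations this constant is always finite. It vanishes for centered Gaussian forces of any amplitude, if the noise is uniformly nondegenerate on the determining modes, and for a residual set of forces over any aperiodic flow. The full large deviation principle (LDP) then holds.

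We next show that the full principle is false in general. On a disc, and over any aperiodic ergodic flow, we construct Navier--Stokes equations that meet all the hypotheses of the upper bound, and whose stationary measures almost surely have no weak limit and satisfy no LDP with any rate function.
\end{abstract}

\tableofcontents

\section{Introduction}

When a dissipative stochastic equation has time-dependent coefficients, its long-time statistics are described by a family of measures that moves with the coefficients. This paper concerns the exponential asymptotics of that family for small noise, in the case where the noiseless equation has nontrivial dynamics.

Let $(\beta_t)_{t\in\Rb}$ be an ergodic measure-preserving Borel flow on a standard Borel probability space $(\Sigma,m)$. We call it aperiodic if every orbit is a null set; an irrational rotation flow on a torus is an example. In a separable Hilbert space $H$ consider
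\begin{equation}\label{e.abs}
du=F(\beta_t\sigma,u)\,dt+\sqrt\eps\,Q(\beta_t\sigma)\,dW_t .
\end{equation}
The transition operators $P^\eps_{0,t,\sigma}$ form a Markov cocycle, and a stationary measure is a measurable family of probabilities with $\mu^\eps_\sigma P^\eps_{0,t,\sigma}=\mu^\eps_{\beta_t\sigma}$. We write $\Ac(\sigma)$ for the pullback attractor at $\eps=0$. The quasipotential $E_{\Ac(\sigma)}(u)$ is the least action needed to reach $u$ from the attractor in the past.

\subsection{The lower bound for nontrivial attractors}

For autonomous diffusions with finitely many equivalence classes, the LDP for invariant measures is due to Freidlin and Wentzell \cite{FW}; see \cite{GH} for a recent weak KAM treatment. Martirosyan \cite{Mar1} extended it to damped wave equations with finitely many equilibria, and Puhalskii \cite{Puh} gave an abstract version for a locally finite set of equilibria. Most other results for SPDEs, from \cite{Sow,BC} to the recent papers \cite{LTZ,WY,BFZ}, assume a single globally attracting state. For the Navier--Stokes equations with an arbitrary constant force, Martirosyan \cite{Mar2} proved an upper bound.

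The work closest to ours is that of Liu, Lu, Shi and Wang \cite{LLSW}. Under their Assumption~3.1, they prove in \cite[Theorem 3.3]{LLSW} that for $m$-a.e.\ $\sigma$
\begin{equation}\label{e.upper}
\limsup_{\eps\to0}\eps\ln\mu^\eps_\sigma(C)\le-\inf_{C}E_{\Ac(\sigma)}\qquad\text{for all closed }C\subset H .
\end{equation}
They obtain the matching lower bound when $\Ac(\sigma)$ is a point. Our first result removes this restriction. It involves a constant $\Df\in[0,\infty]$, defined in \eqref{e.D}, which measures the action needed to pass from an arbitrary point of the attractor to a neighbourhood of any later point of it.

\begin{THM}\label{T1}
Under the hypotheses of \eqref{e.upper}, and for an arbitrary pullback attractor, for $m$-a.e.\ $\sigma$
\begin{equation}\label{e.lower}
\liminf_{\eps\to0}\eps\ln\mu^\eps_\sigma(G)\ge-\inf_GE_{\Ac(\sigma)}-\Df\qquad\text{for all open }G\subset H .
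\end{equation}
In particular, the full LDP holds with rate function $E_{\Ac(\sigma)}$ whenever $\Df=0$.
\end{THM}

A random point has $\Df=0$, and a double well shows that $\Df$ cannot be replaced by a smaller constant in general. The proof adds a steering step to the lower bound argument of \cite{Sow,LLSW}.

\subsection{Applications to Navier--Stokes equations}

On a bounded smooth domain $D\subset\Rb^2$, with no-slip boundary conditions, consider
\begin{equation}\label{e.ns}
du+\big(\nu Au+B(u,u)\big)dt=F(\beta_t\sigma)\,dt+\sqrt\eps\,Q(\beta_t\sigma)\,dW_t .
\end{equation}
We work under the hypotheses of \cite{LLSW}, recalled in Assumption \ref{a.ns}. The noise is finite dimensional and covers the determining modes, where $Q$ has a square integrable right inverse $R_0$. The environment lets us wait for a moment at which steering is cheap, and this often makes $\Df$ vanish.

\begin{THM}\label{T2}
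For \eqref{e.ns} the constant $\Df$ is finite. It is zero, so that the full LDP holds, if the force is a centered Gaussian process and $R_0$ is bounded. For every aperiodic flow and every admissible $Q$, it is also zero for a residual set of admissible forces $F\in L^2(\Sigma;H)$.
\end{THM}

No smallness of the force is assumed. Theorem \ref{t.counter} contains an example with $\Df=0$ in which the attractor is almost surely not a point.

\subsection{Failure of the large deviation principle}

When $\Df>0$, the classical theory suggests that a full LDP should still hold, with a rate function that weights the different parts of the attractor. Our last result shows that this is false.

\begin{THM}\label{T3}
Let $D$ be a disc, or any bounded smooth domain whose first Stokes eigenvalue is simple. For every $\nu>0$ and every aperiodic ergodic flow, there are a bounded force $F$ and a noise coefficient $Q$ satisfying Assumption \ref{a.ns} with the following property. For $m$-a.e.\ $\sigma$, the family $\mu^\eps_\sigma$ has no weak limit as $\eps\to0$, and it satisfies no LDP, whatever the rate function.
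\end{THM}

We first build a force that keeps the flow in one of two wells. At rare times we insert a window of length of order $T$. In it the well is recorded by the sign of a very small first Fourier coefficient, while the noise excites a high frequency wave whose Reynolds stress pushes this coefficient in a chosen direction. The push is a quadratic functional of the noise. Its operator norm is bounded in $T$, but its trace grows like $T$. So as $\eps\to0$ the window preserves both wells, at an exponential rate independent of $T$, while for $\eps\asymp1/T$ it sends almost everything to the chosen well. We alternate the chosen well along a fast growing sequence of lengths.

Alternation between widely separated scales is familiar from examples of nonconvergence at zero temperature \cite{vER,CH}. The two wells come from Vishik's unstable vortex \cite{Vis,ABC} and from a reduction to a one-dimensional map by long dissipation, in the spirit of Wang and Young \cite{WaYo}.

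Our example uses the freedom, allowed in \cite{LLSW}, that $R_0$ is square integrable but unbounded. We do not decide whether an LDP always holds when $R_0$ is bounded and $\Df>0$. In particular, we leave this question open for the autonomous equation.

\section{An abstract lower bound for stationary measures}

In this section we prove Theorem \ref{T1} and give a way to estimate $\Df$. Let $\Phi^\eps_{0,t,\sigma}$ be the solution map of \eqref{e.abs}. Let $\Phi^\varphi_{0,t,\sigma}$ be the solution map when $\sqrt\eps\,dW$ is replaced by $\varphi\,dt$, and $\Phi_{0,t,\sigma}$ the one for $\varphi=0$. The action of a control is $J(\varphi)=\frac12\int\|\varphi\|^2dt$. We write $B_r(u)$ for open balls and $B_R$ for the closed ball of radius $R$ about $0$. As in \cite{LLSW}, statements along the flow hold on an invariant set of full measure that does not depend on $\eps$.

\begin{assumption}\label{a.abs}
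\begin{enumerate}[label=(A\arabic*)]
\item Each map $\Phi^\varphi_{0,t,\sigma}$ is continuous. There is a random compact set $\Ac(\sigma)$ that pullback attracts bounded sets and satisfies $\Phi_{0,t,\sigma}\Ac(\sigma)=\Ac(\beta_t\sigma)$.
\item Given $\sigma$ and $T,R,M,\delta,\rho>0$, for all small $\eps$ one has
\[
\Pb\{\|\Phi^\eps_{0,T,\sigma}x-\Phi^\varphi_{0,T,\sigma}x\|<\rho\}\ge e^{-(M+\delta)/\eps}\qquad\text{whenever }x\in B_R,\ J(\varphi)\le M .
\]
\item There are stationary measures $\mu^\eps_\sigma$, and $\lim_{R\to\infty}\limsup_{\eps\to0}\mu_\sigma^\eps(B_R^c)=0$ almost surely.
\end{enumerate}
\end{assumption}

These conditions follow from well-posedness and from items (H1), (H2) and (H6) of \cite[Assumption 3.1]{LLSW}. For $G\subset H$ put
\[
V^\sigma_t(x,G)=\inf\{J(\varphi):\Phi^\varphi_{0,t,\beta_{-t}\sigma}x\in G\}.
\]
The quasipotential and the steering cost are
\begin{align}
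E_{\Ac(\sigma)}(u)&=\sup_{r>0}\ \inf_{t>0}\ \inf_{x\in\Ac(\beta_{-t}\sigma)}V_t^\sigma(x,B_r(u)),\nonumber\\
\Df(\sigma)&=\sup_{y\in\Ac(\sigma)}\ \sup_{r>0}\ \inf_{t>0}\ \sup_{x\in\Ac(\beta_{-t}\sigma)}V_t^\sigma(x,B_r(y)).\label{e.D}
\end{align}
We let $\Df$ be the least constant such that $\Df(\sigma)\le\Df$ outside a null set.

\begin{thm}\label{t.lower}
Under Assumption \ref{a.abs}, the bound \eqref{e.lower} holds for $m$-a.e.\ $\sigma$.
\end{thm}

\begin{proof}
We may assume $\Df<\infty$. By (A3) there is $R$ such that $\Sigma_R=\{\tau:\limsup_{\eps\to0}\mu^\eps_\tau(B_R^c)<1/2\}$ has positive measure. Fix $\sigma$ such that $\beta_{-T}\sigma\in\Sigma_R$ for arbitrarily large $T$, and $\Df(\beta_{-n}\sigma)\le\Df$ for all $n\in\mathbb N$. Almost every $\sigma$ has these properties. Let $B_{2\rho}(u)\subset G$, let $E=E_{\Ac(\sigma)}(u)$ be finite, and let $\delta>0$.

There are $n>0$, $y\in\Ac(\beta_{-n}\sigma)$ and $\varphi$ with $J(\varphi)\le E+\delta$ such that the open set
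\[
U=\{v:\Phi^\varphi_{0,n,\beta_{-n}\sigma}v\in B_\rho(u)\}
\]
contains $y$. We can take $n$ to be an integer, since the path extends backward inside the attractor at no cost. By \eqref{e.D} there is $t>0$ such that
\[
O=\{x:V_t^{\beta_{-n}\sigma}(x,U)<\Df+\delta\}\supset\Ac(\beta_{-n-t}\sigma).
\]
The set $O$ is a union of preimages of $U$ under continuous maps, so it is open. By pullback attraction we can choose $T>n+t$ with $\beta_{-T}\sigma\in\Sigma_R$ and $\Phi_{0,T-n-t,\beta_{-T}\sigma}B_R\subset O$.

Every $x\in B_R$ is therefore driven into $B_\rho(u)$ in time $T$ with action at most $E+\Df+2\delta$: use the zero control, then a control leading to $U$, then $\varphi$. Stationarity and (A2) give, for small $\eps$,
\[
\mu^\eps_\sigma(G)\ge\mu^\eps_{\beta_{-T}\sigma}(B_R)\inf_{x\in B_R}\Pb\{\Phi^\eps_{0,T,\beta_{-T}\sigma}x\in G\}\ge\tfrac12e^{-(E+\Df+3\delta)/\eps}.
\]
Since $u\in G$ and $\delta$ are arbitrary, the proof is complete.
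\end{proof}

To estimate $\Df$ it is enough to steer on a set of environments of positive measure, however small.

\begin{lem}\label{l.steer}
Let $m(\Sigma')>0$, $d\ge0$, and let $h(t)\to0$ as $t\to\infty$. Suppose that for all $\xi\in\Sigma'$ and $x,y\in\Ac(\xi)$ there is a control $\varphi$ on $[0,\infty)$ with $J(\varphi)\le d$ and $\|\Phi^\varphi_{0,t,\xi}x-\Phi_{0,t,\xi}y\|\le h(t)$ for all $t$. Then $\Df\le d$.
\end{lem}

\begin{proof}
For almost every $\sigma$ and every $r>0$ there is $t$ with $\xi=\beta_{-t}\sigma\in\Sigma'$ and $h(t)<r$. Any $y'\in\Ac(\sigma)$ equals $\Phi_{0,t,\xi}y$ for some $y\in\Ac(\xi)$. Hence $V^\sigma_t(x,B_r(y'))\le d$ for all $x\in\Ac(\xi)$.
\end{proof}

\begin{rem}
For $dx=(x-x^3)dt+\sqrt\eps\,dW$ the stationary density is proportional to $\exp(-(x^2-1)^2/2\eps)$, and $\Ac=[-1,1]$. The true rate at $0$ is $1/2$, while $E_\Ac(0)=0$. Every point of $\Ac$ can be driven to $0$ with action at most $1/2+o(1)$, can wait there for free, and can then slide to any target in $\Ac$ with action $o(1)$. So $\Df=1/2$, and the constant in \eqref{e.lower} is attained.
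\end{rem}

\section{Applications to Navier--Stokes equations}

We now prove Theorem \ref{T2}. Let $H$ and $V$ be the usual spaces of solenoidal fields in $L^2(D)$ and $H^1_0(D)$. Let $\Pi$ be the Leray projection, $A=-\Pi\Delta$ and $B(u,v)=\Pi(u\cdot\nabla v)$. The Stokes operator has orthonormal eigenfunctions $e_j$ with eigenvalues $\lambda_j$, and $P_N$ is the projection on the first $N$ of them. Put $\gamma_j=\nu\lambda_j$ and $\gamma=\gamma_1$. Let $C_L$ be the constant in $\|w\|_{L^4}^2\le C_L\|w\|\|\nabla w\|$, and $C_1=C_L^2\nu^{-2}\gamma^{-1}$.

\begin{assumption}\label{a.ns}
The Brownian motion $W$ takes values in some $\Rb^{\mathbf d}$. The map $Q(\sigma):\Rb^{\mathbf d}\to H$ is uniformly bounded, and there is a measurable $R_0(\sigma):P_NH\to\Rb^{\mathbf d}$ with $QR_0=\mathrm{Id}$. The functions $\|F\|^2$, $\|Q\|^2_{\mathcal L_2(\Rb^{\mathbf d},H^1)}$ and $\|R_0\|^2$ are integrable, and
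\begin{equation}\label{e.gap}
\gamma_{N+1}>C_*\int_\Sigma\big(\|F\|^2+\|Q\|_{\rm HS}^2\big)\,dm .
\end{equation}
Here $C_*=C_*(\nu,D)$ is the constant of \cite[Theorem 4.1]{LLSW}. As in the proof given there, $C_*\ge C_1$.
\end{assumption}

Under this assumption, it is shown in \cite[Section 4]{LLSW} that \eqref{e.ns} has a unique stationary measure and satisfies Assumption 3.1 of that paper. Thus \eqref{e.upper} holds with a good rate function, and Theorem \ref{t.lower} applies. Define
\[
\Ec(\sigma)=\int_{-\infty}^0e^{\gamma s}\|F(\beta_s\sigma)\|^2ds,\qquad
\Kc(\sigma)=\frac{\gamma_{N+1}^2}{8}\int_0^\infty\|R_0(\beta_t\sigma)\|^2e^{I_t(\sigma)}dt,
\]
where $I_t(\sigma)=\int_0^t(C_1\|F(\beta_s\sigma)\|^2-\gamma_{N+1})\,ds$.

\begin{thm}\label{t.ns}
Under Assumption \ref{a.ns},
\begin{equation}\label{e.Dbound}
\Df\le\essinf_\Sigma\ \Kc\,e^{C_1\Ec}(\diam\Ac)^2\le\frac4\gamma\essinf_\Sigma\ \Kc\,\Ec\,e^{C_1\Ec}<\infty .
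\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $t\mapsto F(\beta_t\sigma)$ is a centered Gaussian process under $m$ and $R_0$ is bounded, then $\Df=0$.
\item Fix an aperiodic flow, $Q$, $R_0$ and $N$. In the open ball of forces $F\in L^2(\Sigma;H)$ that satisfy \eqref{e.gap}, those with $\Df=0$ form a residual set.
\end{enumerate}
\end{thm}

\begin{proof}
{\it Step 1: Proof of \eqref{e.Dbound}.} Deterministic solutions satisfy
\begin{equation}\label{e.energy}
\tfrac{d}{dt}\|u\|^2+\nu\|\nabla u\|^2\le\gamma^{-1}\|F\|^2 .
\end{equation}
By recurrence, the radius of $\Ac(\beta_{-t}\xi)$ is bounded along a sequence $t\to\infty$. So \eqref{e.energy} and invariance give $\|y\|^2\le\Ec(\xi)/\gamma$ on $\Ac(\xi)$. By \eqref{e.gap} and Birkhoff's theorem, $I_t(\xi)\le C(\xi)-at$ with a deterministic $a>0$. Fubini's theorem now shows that $\Ec$ and $\Kc$ are finite almost surely.

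We use the Foias--Prodi feedback, as in \cite{LLSW}. Let $x,y\in\Ac(\xi)$ and $u(t)=\Phi_{0,t,\xi}y$. Let $v$ start from $x$ with the control $\varphi=\frac12\gamma_{N+1}R_0P_N(u-v)$. Then $w=u-v$ satisfies
\[
\tfrac d{dt}\|w\|^2+\nu\|\nabla w\|^2+\gamma_{N+1}\|P_Nw\|^2\le C_L^2\nu^{-1}\|\nabla u\|^2\|w\|^2 .
\]
Since $\nu\|\nabla w\|^2+\gamma_{N+1}\|P_Nw\|^2\ge\gamma_{N+1}\|w\|^2$, Gronwall's inequality and \eqref{e.energy} give
\[
\|w(t)\|^2\le\|x-y\|^2e^{C_1\Ec(\xi)+I_t(\xi)},\qquad J(\varphi)\le\Kc(\xi)e^{C_1\Ec(\xi)}\|x-y\|^2 .
\]
Let $d$ exceed the first essential infimum in \eqref{e.Dbound}. On a set of positive measure, $J(\varphi)\le d$ and both $C(\xi)$ and $\Ec(\xi)$ are bounded. Lemma \ref{l.steer} proves \eqref{e.Dbound}. In particular,
\begin{equation}\label{e.calm}
\delta(F):=\essinf_\Sigma\ \Ec\,(1+\Kc)=0\quad\Longrightarrow\quad\Df=0 .
\end{equation}

{\it Step 2: Gaussian forces.} The path of the force is a centered Gaussian element of the Hilbert space $L^2(\Rb,e^{-\gamma|t|}dt;H)$. Replace $\|R_0\|$ by its supremum in the definition of $\Kc$. Then $\Ec$ and $\Kc$ are even, convex and lower semicontinuous functions of the path. Fix $C$ with $m\{\Kc\le C\}>0$. For each $\eta>0$ the set $\{\Ec\le\eta\}$ contains a ball about the origin, so it has positive measure. Royen's Gaussian correlation inequality \cite{Roy} states that symmetric convex sets are nonnegatively correlated under a centered Gaussian measure on $\Rb^n$. It extends to closed symmetric convex sets in a separable Hilbert space, since these are countable intersections of symmetric slabs. Hence $m\{\Ec\le\eta,\ \Kc\le C\}>0$, and $\delta(F)=0$.

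{\it Step 3: Generic forces.} We show that $\{F:\delta(F)<\eta\}$ is open and dense for each $\eta>0$. Suppose $\delta(F)<\eta$ and $F_j\to F$. After passing to a subsequence, $F_j\to F$ almost everywhere, and $g=\|F\|+\sum_j\|F_j-F\|$ satisfies $C_1\int g^2dm<\gamma_{N+1}$. By dominated convergence along orbits, the functions $\Ec,\Kc$ of $F_j$ converge almost everywhere to those of $F$. So $\delta(F_j)<\eta$ for large $j$, which proves openness.

For density, fix $F$ and choose $T$ so large that
\[
\Sigma'=\Big\{\sigma:(1+\Kc(\sigma))\int_{-\infty}^{-T}e^{\gamma s}\|F(\beta_s\sigma)\|^2ds<\eta\Big\}
\]
has positive measure. By Varadarajan's theorem \cite{Var}, we may regard $\Sigma$ as an invariant Borel subset of a compact metric space carrying a continuous flow. Let $U_j$ be the closed ball of radius $1/j$ about a point in the support of $m|_{\Sigma'}$. The compact sets $Z_j=\bigcup_{0\le s\le T}\beta_{-s}U_j$ decrease to a segment of an orbit, so $m(Z_j)\to0$. Thus $F_j=F\mathbf 1_{Z_j^c}\to F$ in $L^2$. Passing from $F$ to $F_j$ does not increase $\Kc$, and for $\sigma\in U_j$ it removes the force on $[-T,0]$. Since $m(U_j\cap\Sigma')>0$, we get $\delta(F_j)<\eta$.
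\end{proof}

\section{Navier--Stokes equations without a large deviation principle}

In this section $\lambda_1$ is simple, so $\gamma<\gamma_2$. This holds for the unit disc, where $\lambda_1$ is the square of the first positive zero of the Bessel function $J_1$. We prove the following precise form of Theorem \ref{T3}.

\begin{thm}\label{t.counter}
Let $(\Sigma,\beta_t,m)$ be aperiodic, and put $s_n=(-1)^n$. There are a bounded $F$ and a $Q$ satisfying Assumption \ref{a.ns}, a sequence $\eps_n\downarrow0$ and a constant $c_*>0$ with the following property. For $m$-a.e.\ $\sigma$ there are disjoint closed sets $\Wc_+(\sigma),\Wc_-(\sigma)\subset H$ such that
\begin{equation}\label{e.main}
\mu^{\eps_n}_\sigma\big(H\setminus\Wc_{s_n}(\sigma)\big)\le e^{-c_*/\eps_n}\qquad\text{for all large }n .
\end{equation}
Consequently $\mu^\eps_\sigma$ has no weak limit and satisfies no LDP.

For the same force and a suitable constant noise coefficient, $\Df=0$ and the full LDP holds, although $\Ac(\sigma)$ almost surely has more than one point.
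\end{thm}

Throughout we write
\[
\yy(w)=\langle w,e_1\rangle,\qquad w^\sharp=w-\yy(w)e_1,\qquad\bb(w)=-\langle B(w,w),e_1\rangle=\int_Dw\cdot(w\cdot\nabla)e_1\,dx .
\]
The quadratic form $\bb$ is bounded on $H$, with norm at most $b_*=\|\nabla e_1\|_\infty$. Put $C_0=b_*/\gamma$. For $\chi\in C_c^\infty(D)$, a unit vector $\xi\in\Rb^2$ and large $K$, we will use the wave packets
\begin{equation}\label{e.packet}
\mathsf s_K=K^{-1}\nabla^\perp\big(\chi\sin(K\xi\cdot x)\big),\qquad\mathsf c_K=K^{-1}\nabla^\perp\big(\chi\cos(K\xi\cdot x)\big).
\end{equation}

\subsection{Dynamics around a background flow}

Any smooth solenoidal field $a(t)$ vanishing on $\partial D$ solves the Navier--Stokes equation with the force $\partial_ta+\nu Aa+B(a,a)$. The difference $w=u-a$ from another solution satisfies
\begin{equation}\label{e.w}
\partial_tw+\nu Aw+L_aw+B(w,w)=0,\qquad L_aw=B(a,w)+B(w,a).
\end{equation}
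We allow all backgrounds $a\in L^4(0,T;\mathbb L^4)$, where $\mathbb L^4$ is the closure of $V$ in $L^4$. Let $\Tc$ be the set of time-$T$ maps of \eqref{e.w}, for all $T\ge0$ and all such $a$. It contains the unforced flow $S_t$, for which $\|S_tw\|\le e^{-\gamma t}\|w\|$. We need two standard facts.
\begin{enumerate}[label=(T\arabic*)]
\item The solution in $C([0,T];H)$ depends smoothly on $w(0)$, on $a$, and on a factor close to $1$ in front of $\partial_tw$. Its derivatives are bounded on bounded sets. This follows from the bound $\|B(u,v)\|_{V'}\le\|u\|_{L^4}\|v\|_{L^4}$, the energy estimate, and the implicit function theorem in $L^2(0,T;V)\cap H^1(0,T;V')\subset L^4(0,T;\mathbb L^4)$.
\item Maps in $\Tc$ fix $0$, and $\Tc$ is closed under composition. If $\Psi\in\Tc$ and $w_*\in H$, then $w\mapsto\Psi(w_*+w)-\Psi(w_*)$ is in $\Tc$: add to $a$ the solution starting from $w_*$.
\end{enumerate}

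We start with a source of expansion. Instability of Vishik's vortex in bounded domains has been used by Kostianko, Ilyin, Stone and Zelik \cite{KISZ}. We include a short derivation.

\begin{lem}\label{l.unstable}
There is a solenoidal $a\in C_c^\infty(D)$ such that $-(\nu A+L_a)$ has an eigenvalue with positive real part.
\end{lem}

\begin{proof}
We use Vishik's theorem in the form of \cite[Theorem 2.1 and Proposition 2.2]{ABC}. There are $k\ge2$ and a smooth compactly supported circular flow $\bar v$ on $\Rb^2$ with the following property. On $k$-fold rotationally symmetric functions in $L^2(\Rb^2)$, the operator $\mathsf K\omega=(\nabla^\perp\Delta^{-1}\omega)\cdot\nabla\curl\bar v$ is compact, and $-\bar v\cdot\nabla-\mathsf K$ has an eigenvalue with positive real part.

We apply twice the following form of Hurwitz's theorem. Let $C_j(\lambda)\to C(\lambda)$ be holomorphic families of compact operators on $\{\operatorname{Re}\lambda>0\}$, converging in norm locally uniformly. If $I+C$ is invertible at some point and singular at another, then $I+C_j$ is singular somewhere for large $j$. Indeed, the singular point is isolated, and otherwise the maximum principle for $(I+C_j)^{-1}$ on a small disc around it gives a contradiction.

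First take $(\lambda+\bar v\cdot\nabla-\epsilon\Delta)^{-1}\mathsf K$ with $\epsilon\to0$. The resolvents have norm at most $1/\operatorname{Re}\lambda$ and converge strongly, so the products converge in norm. We obtain $\epsilon>0$, $\operatorname{Re}\lambda>0$ and $\omega\ne0$ with $(\lambda-\epsilon\Delta)\omega=-\bar v\cdot\nabla\omega-\mathsf K\omega$. Its velocity $w$ satisfies
\[
w=-(\lambda-\epsilon\Delta)^{-1}\Pi\dv(\bar v\otimes w+w\otimes\bar v).
\]
This holds because both sides are solenoidal and $k$-fold symmetric, have gradient in $L^2$, and have the same curl.

Next assume $0\in D$, and let $O$ be a disc containing the support of $\bar v$. For large $l\le\infty$ and $f\in L^2(O)$, let $C_l(\lambda)f$ be the restriction to $O$ of the solution of
\[
(\lambda+\epsilon A)w=\Pi\dv(\bar v\otimes f+f\otimes\bar v)\qquad\text{in the dilated domain }lD .
\]
We have $\operatorname{Re}\lambda\,\|w\|^2+\epsilon\|\nabla w\|^2\le C\|f\|^2$ uniformly in $l$. So $C_l(\lambda)$ is compact, and small for large $\lambda$. If $f_l\rightharpoonup f$ as $l\to\infty$, the solutions converge weakly in $H^1(\Rb^2)$ to the solution in the plane, hence strongly in $L^2(O)$. Therefore $C_l\to C_\infty$ in norm. We have just seen that $I+C_\infty$ is singular somewhere. So $-(\epsilon A+L_{\bar v})$ has an unstable eigenvalue on $lD$ for large $l$. Take $a(x)=\nu l\epsilon^{-1}\bar v(lx)$.
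\end{proof}

The next lemma lets us connect the unstable direction to $e_1$.

\begin{lem}\label{l.irred}
For all nonzero $f,g\in H$ there is $\Psi\in\Tc$ with $\langle\Psi'(0)f,g\rangle\ne0$.
\end{lem}

\begin{proof}
Let $X\ne0$ be the closed span of $\{\Psi'(0)f:\Psi\in\Tc\}$, and suppose $X\ne H$. The space $X$ is invariant under $e^{-t(\nu A+L_a)}$ for every solenoidal $a\in C_c^\infty(D)$. Taking $a=0$, we find Stokes eigenfunctions $\psi\in X$ and $\phi\in X^\perp$, and we see that $X\cap D(A)$ is dense in $X$. Differentiating at $t=0$ gives $L_aw\in X$ for $w\in X\cap D(A)$. Put $\mathsf S=\nabla\phi+(\nabla\phi)^{T}$. For solenoidal $a'\in C_c^\infty(D)$ we get
\[
0=\langle L_{a'}w,\phi\rangle=-\int_Dw\cdot\mathsf Sa'\,dx ,
\]
and by density the last integral vanishes for all $w\in X$. We apply this with $w=L_a\psi$, $a=\mathsf s_K/K$ and $a'=\mathsf c_K$. Since $\psi\cdot\nabla a-a\cdot\nabla\psi\in H$, we have in $L^2$
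\[
L_a\psi=\psi\cdot\nabla a+O(K^{-1})=-(\psi\cdot\xi)\chi\,\xi^\perp\sin(K\xi\cdot x)+O(K^{-1}).
\]
Also $a'=-\chi\xi^\perp\sin(K\xi\cdot x)+O(K^{-1})$. Letting $K\to\infty$ gives $\int\chi^2(\psi\cdot\xi)(\xi^\perp\cdot\mathsf S\xi^\perp)\,dx=0$ for all $\chi$ and $\xi$. So at each point of $D$ a product of two polynomials in $\xi$ vanishes identically, and either $\psi=0$ or $\mathsf S=0$ there. Stokes eigenfunctions are real analytic in $D$, so $\mathsf S\equiv0$. But $\|\mathsf S\|^2=2\|\nabla\phi\|^2>0$, a contradiction.
\end{proof}

Let $\Psi_0$ be the time-one map for the steady background of Lemma \ref{l.unstable}. The operator $M=\Psi_0'(0)$ is compact, with spectral radius $\rho>1$. Put $\Lambda_k=\|M^k\|$. The Jordan form of the peripheral spectrum shows that $\Lambda_k\asymp k^j\rho^k$ for some $j\ge0$, and that a subsequence of $M^k/\Lambda_k$ converges in norm to some $M_\infty\ne0$.

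We need the following two rescaled limits. The functional $\ell$ in the second one is the leading coefficient of the Foias--Saut expansion \cite{FS}.

\begin{lem}\label{l.limits}
On every bounded subset of $H$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item The maps $w\mapsto\Psi_0^k(w/\Lambda_k)$ are bounded in $C^2$, uniformly in $k$.
\item The maps $e^{\gamma t}S_t$ are bounded in $C^2$, uniformly in $t\ge0$. As $t\to\infty$ they converge in $C^1$ to $\ell(\cdot)e_1$, where $\ell(0)=0$ and $\ell'(0)=\yy$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Psi\in\Tc$, $L=\Psi'(0)$ and $\mathcal N=\Psi-L$. An orbit of $\Psi$ solves
\begin{equation}\label{e.duh}
w_i=L^iw_0+\sum_{j<i}L^{i-1-j}\mathcal N(w_j).
\end{equation}
We regard this as a fixed point equation in the norm $\sup_i\|w_i\|/p_i$, with weights $p_i\le1$. The nonlinear term vanishes to second order at $0$. On the unit ball its second derivative is at most $C\sup_ip_i^{-1}\sum_{j<i}\|L^{i-1-j}\|p_j^2$.

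For (a), take $\Psi=\Psi_0$, $w_0=w/\Lambda_k$ and $p_i=\rho^{i-k}$ for $0\le i\le k$. The supremum above is at most $C\sum_i\Lambda_i\rho^{-2i}<\infty$. The linear term has norm at most $C\|w\|$, because $\Lambda_i/\Lambda_k\le C\rho^{i-k}$. The contraction principle gives uniform $C^2$ bounds for $w$ in a small ball independent of $k$. For a larger ball write
\[
\Psi_0^k(w/\Lambda_k)=\Psi_0^n\big(\Psi_0^{k-n}(w'/\Lambda_{k-n})\big),\qquad w'=w\Lambda_{k-n}/\Lambda_k ,
\]
where $n$ is fixed and so large that $w'$ lies in the small ball.

For (b), take $\Psi=S_1$ and $p_i=e^{-\gamma i}$. The same argument bounds $e^{\gamma i}S_i$ in $C^2$ on a small ball. A bounded set enters that ball after a bounded time, so (T1) gives the bound on bounded sets for all real $t$. By \eqref{e.duh},
\[
\|(S_iw)^\sharp\|\le e^{-\gamma_2i}\|w\|+C\sum_{j<i}e^{-\gamma_2(i-1-j)}e^{-2\gamma j}=o(e^{-\gamma i}).
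\]
Also $\yy(e^{\gamma t}S_tw)=\yy(w)+\int_0^te^{\gamma s}\bb(S_sw)\,ds$, and the integrand is at most $b_*e^{-\gamma s}\|w\|^2$ in absolute value. This gives uniform convergence and the value of $\ell'(0)$. Convergence in $C^1$ follows by interpolation.
\end{proof}

\subsection{A force with two wells}

We now combine expansion and decay into one map. It amplifies a small multiple of $e_1$ without changing its sign, and then saturates. For $\theta\in(0,1)$ let $\Cc_\pm=\{w:\|w^\sharp\|\le\pm\theta\,\yy(w)\}$.

\begin{prop}\label{p.wells}
There are constants $T_0,h,\theta'>0$, $\theta\in(0,1)$, $\varkappa>1$ and $0<c<r\le\min\{1/2,1/(8C_0)\}$, and a background $a_0\in C_c^\infty(0,T_0)$ with values in the span of finitely many $e_j$, with the following property. For $T\in[T_0,T_0+h]$ let $\Psi_T$ be the time-$T$ map of \eqref{e.w} with background $a_T(t)=a_0(tT_0/T)$. If $w\in\Cc_\pm$, $|\yy(w)|\le r$ and $\|w'-\Psi_T(w)\|\le\theta'|\yy(w)|$, then
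\begin{equation}\label{e.cone}
w'\in\Cc_\pm\qquad\text{and}\qquad\min\{\varkappa|\yy(w)|,c\}\le|\yy(w')|\le r .
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: A bounded function of one variable.} Applying Lemma \ref{l.irred} twice, we find $\Psi_1,\Psi_2\in\Tc$ with $\langle\Psi_2'(0)M_\infty\Psi_1'(0)e_1,e_1\rangle\ne0$. Put
\[
\Gamma_k(w)=\Psi_2\circ\Psi_0^k\circ\Psi_1(w/\Lambda_k).
\]
By Lemma \ref{l.limits}(a) and (T1), these maps are uniformly bounded in $C^2$ on bounded sets. Moreover $\|\Gamma_k(w)\|\le C$ whenever $\|w\|\le\Lambda_k$. Indeed, $\Psi_0$ is a translate of the time-one map for a steady force, so the orbit of a bounded set is bounded. Along a subsequence, $\ell(\Gamma_k(se_1))$ therefore converges in $C^1_{\rm loc}(\Rb)$ to a bounded function $g(s)$ with $g'(0)\ne0$. From now on $k$ runs through this subsequence.

{\it Step 2: An S-shaped piece of $g$.} Let $\psi=\pm g'$, with the sign chosen so that $\psi(0)>0$. Since $g$ is bounded, there are $s_-<0<s_+$ with $\psi(s_\pm)<\psi(0)$. Take a connected component of the set where $\psi|_{[s_-,s_+]}$ is maximal. Let $s_0$ be its midpoint, and let $r$ be slightly larger than half its length. Then $0<\psi\le\psi(s_0)$ on $[s_0-r,s_0+r]$, and $\psi$ is not constant on either half of this interval. Hence $|g(s_0\pm r)-g(s_0)|<\psi(s_0)r$. For $\varkappa>1$ close to $1$ and $\alpha=\varkappa/\psi(s_0)$, the function
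\[
f_1(s)=\alpha\big(g(s_0+s)-g(s_0)\big)
\]
is thus strictly monotone from $[-r,r]$ into $(-r,r)$. Its second iterate $f=f_1\circ f_1$ is increasing, with $f(0)=0$ and $f'(0)=\varkappa^2$. Choose $c\in(0,r)$ so that $f(s)/s>\varkappa$ for $0<|s|\le c$. Then there is $\epsilon_0>0$ with
\begin{equation}\label{e.f}
\min\{\varkappa|s|,c\}+\epsilon_0|s|\le|f(s)|\le r-\epsilon_0|s|\qquad\text{for }|s|\le r .
\end{equation}

{\it Step 3: Realizing $f$.} Define $\tau_k$ by $\alpha e^{\gamma\tau_k}=\Lambda_k$, and put
\[
\Theta_k=\Lambda_kS_{\tau_k}\circ\Gamma_k,\qquad\widetilde\Theta_k(w)=\Theta_k(s_0e_1+w)-\Theta_k(s_0e_1),\qquad\Xi_k=\widetilde\Theta_k\circ\widetilde\Theta_k .
\]
By Lemma \ref{l.limits}(b), on bounded sets the maps $\Theta_k$ are uniformly bounded in $C^2$, and $\Theta_k-\alpha\,\ell(\Gamma_k)e_1\to0$ in $C^1$. So the maps $\Xi_k$ fix $0$ and are uniformly Lipschitz on bounded sets. Further, $\Xi_k^\sharp\to0$ in $C^1$ on bounded sets, and $\Xi_k(se_1)\to f(s)e_1$ in $C^1([-r,r])$. If $w\in\Cc_\pm$ and $s=\yy(w)\in[-r,r]$, it follows that
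\[
|\yy(\Xi_k(w))-f(s)|\le(C\theta+o(1))|s|,\qquad\|\Xi_k(w)^\sharp\|\le o(1)|s| ,
\]
with $C$ independent of $\theta$ and $k$. Choose $\theta\le\epsilon_0/(3C)$ and $\theta'=\min\{\epsilon_0/3,\theta c/(2r)\}$. Using \eqref{e.f} and $\min\{\varkappa|s|,c\}\ge c|s|/r$, we see that $\Xi_k$ has the property \eqref{e.cone} for all large $k$.

By (T2), the map $w\mapsto\Lambda_k^{-1}\Xi_k(\Lambda_kw)$ belongs to $\Tc$. It has the same property with $c$ and $r$ divided by $\Lambda_k$. Fix $k$ so large that the new $r$ is as small as required. Finally, approximate the background of this map in $L^4(0,T_0;\mathbb L^4)$ by some $a_0$ of the stated form, and take $h$ small. By (T1), all the maps $\Psi_T$ are as close as we wish to the original one in $C^1(B_1)$. They all fix $0$, so \eqref{e.cone} persists with $\theta'/2$ in place of $\theta'$.
\end{proof}

The two wells are the closed sets
\[
\Wc_\pm=\{w\in\Cc_\pm:c\le|\yy(w)|\le r\}\subset B_1 .
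\]
Their distance is at least $2c$, and $C_0\|w\|^2\le|\yy(w)|/4$ on both.

We now add noise. The forces $F_T=\partial_ta_T+\nu Aa_T+B(a_T,a_T)$ are bounded in $H$ by a constant $F_\infty$. Fix $N$ with $\gamma_{N+1}>C_*(F_\infty^2+1)$, and let $\mathbf d=N+1$. A \emph{regular block of level $\eta$} is a time interval of length $T\in[T_0,T_0+h]$ on which the force is $F_T$ and the columns of $Q$ are $(\eta e_1,\dots,\eta e_N,0)$.

Call the path $\omega=\sqrt\eps\,W$ \emph{tame} on an interval if $|\omega(t)-\omega(s)|\le b_0$ there whenever $|t-s|\le1$. We fix $b_0=b_0(N)$ so large that
\begin{equation}\label{e.tame}
\Pb\{\omega\text{ is not tame on }[0,L]\}\le C(1+L)e^{-1/\eps},\qquad0<\eps\le1 .
\end{equation}
For a tame path, integration by parts on unit intervals bounds $\int_0^te^{-\lambda(t-s)}d\omega(s)$ uniformly in $t$, for each $\lambda>0$. In a regular block the stochastic convolution is therefore $O(\eta)$ and takes values in $P_NH$. Subtracting it and using the energy estimate, we get
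\begin{equation}\label{e.reg}
\|u(T)-\Psi_T(u(0))\|\le C\eta\qquad\text{for }u(0)\in B_1,\ \eta\le1\text{ and tame }\omega .
\end{equation}
Fix $\eta_0$ with $C\eta_0\le\theta'c$ and $N\eta_0^2\le1$. By Proposition \ref{p.wells}, a regular block of level $\eta_0$ maps each well into itself when $\omega$ is tame.

We also need a tail bound that does not depend on how the blocks are arranged.

\begin{lem}\label{l.tail}
There are $R\ge1$ and $C$, depending only on $F_\infty$ and $\gamma$, with the following property. If $\|F\|\le F_\infty$ and $\|Q\|_{\rm HS}\le1$, then for each $\eps\in(0,1]$ one has $\mu^\eps_{\beta_t\sigma}(B_R^c)\le Ce^{-1/\eps}$ for almost every $\sigma$ and all $t$.
\end{lem}

\begin{proof}
Let $Z=\exp(\gamma\|u\|^2/4\eps)$, $C_F=1+F_\infty^2/\gamma$ and $R_1^2=2(C_F+1)/\gamma$. By It\^o's formula, the drift of $Z$ is at most
\[
\frac\gamma{4\eps}Z\Big(C_F-\frac\gamma2\|u\|^2\Big)\le\frac\gamma{4\eps}\Big(-Z+(C_F+1)e^{\gamma R_1^2/4\eps}\Big).
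\]
Take $R^2=1+R_1^2+4/\gamma$. Then $\limsup_{t\to\infty}\Pb\{\|u(t)\|>R\}\le(C_F+1)e^{-1/\eps}$, uniformly in the environment and for bounded initial data. For any $\delta>0$, ergodicity provides a ball that carries mass at least $1-\delta$ at arbitrarily early times along almost every orbit. Stationarity gives the claim.
\end{proof}

\subsection{Windows that select a well}

We first choose the wave that the noise will excite. Put $A'=\nu A-\gamma/2$.

\begin{lem}\label{l.wave}
Let $s=\pm1$ and $\Lambda>0$. There are $\zeta\ge2\gamma$ and a unit vector $q$, in the span of finitely many $e_j$ on which $A'\ge\zeta$, such that
\[
\bar q:=\int_0^\infty\bb(e^{-tA'}q)\,dt\qquad\text{satisfies}\qquad s\,\bar q\ge\Lambda\zeta^{-2}.
\]
\end{lem}

\begin{proof}
The symmetric part of $\nabla e_1$ is trace free and not identically zero. So we can choose $\chi$ and $\xi$ in \eqref{e.packet} with $s\int\chi^2\,\xi^\perp\cdot(\xi^\perp\cdot\nabla)e_1\,dx>0$. Then $s\,\bb(\mathsf s_K)$ and $\|\mathsf s_K\|$ have positive limits, and $\|(A-K^2)\mathsf s_K\|\le CK$. Projecting $\mathsf s_K$ on the modes with $|\lambda_j-K^2|\le K^{3/2}$ changes it by $O(K^{-1/2})$. Let $q$ be the normalized projection, and $\zeta=\nu(K^2-K^{3/2})-\gamma/2$. We have $\|e^{-tA'}q-e^{-t\zeta}q\|\le2\nu K^{3/2}te^{-t\zeta}$, so $\bar q=(\bb(q)+o(1))/(2\zeta)$. Hence $s\,\bar q\,\zeta^2\to\infty$ as $K\to\infty$.
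\end{proof}

For each sign $s$, put $\varpi=b_*\zeta^{-2}$ and $\kappa^2=c/(16\varpi)$, and use Lemma \ref{l.wave} to fix $q$ so that $s\bar q>0$ and
\begin{equation}\label{e.q}
\frac{\kappa^2|\bar q|}{36\gamma}\ge R+C_0R^2+c .
\end{equation}
A \emph{window with sign $s$ and parameter $T$} has two parts. Put $\eta=e^{-4\gamma T}$. On $[0,3T]$ the force is zero, and the columns of $Q(t)$ are
\[
\big(\eta e_1,\ \dots,\ \eta e_N,\ \kappa e^{-\gamma t/2}\mathbf 1_{[T,2T]}(t)\,q\big).
\]
This is followed by $\lceil\log(4e^{3\gamma T})/\log\varkappa\rceil$ regular blocks of length $T_0$ and level $\eta$. The total length $L$ is at most $CT$, and $\|Q\|_{\rm HS}\le1$ when $T$ is large.

\begin{prop}\label{p.window}
There is $c_1>0$ such that, for both signs $s$ and all large $T$, the solution in the window has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $u(0)\in\Wc_\pm$, then $\Pb\{u(L)\notin\Wc_\pm\}\le C_Te^{-1/\eps}$ for all $\eps\in(0,1]$.
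\item If $u(0)\in B_R$ and $\eps=1/(18\gamma T)$, then $\Pb\{u(L)\notin\Wc_s\}\le e^{-c_1/\eps}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $t\ge T$ let $\mathsf x(t)=\int_T^{t\wedge2T}e^{-(t-t')A'}q\,d\omega_{\mathbf d}(t')$, and let $\mathsf x(t)=0$ for $t<T$. Put
\[
X=\int_T^{3T}\bb(\mathsf x(t))\,dt .
\]

{\it Step 1: The state at time $3T$.} We claim that as $T\to\infty$, uniformly over $u_0=u(0)\in B_R$ and tame $\omega$,
\begin{equation}\label{e.sensor}
e^{3\gamma T}u(3T)=Ye_1+o(1)\quad\text{in }H,\qquad\text{where }|Y-\yy(u_0)-\kappa^2X|\le C_0\|u_0\|^2 .
\end{equation}
Constants $C$ may depend on $q$, but not on $T$ or $\eps$. The stochastic convolution is $z=z_0+z_1$, where $z_1=\kappa e^{-\gamma t/2}\mathsf x$ and $z_0$ comes from the first $N$ columns. By tameness,
\[
\|z_0\|\le C\eta,\qquad\|z_1(t)\|\le Ce^{-\gamma t/2}e^{-\zeta(t-2T)_+}\mathbf 1_{\{t\ge T\}} .
\]
In particular $\int_0^{3T}\|z\|\,dt=o(1)$ and $z(3T)=o(e^{-3\gamma T})$. Since $z$ lies in a fixed finite dimensional space of smooth fields, $\|\nabla z\|_\infty\le C\|z\|$. The remainder $v=u-z$ solves $\partial_tv+\nu Av+B(u,u)=0$, and $\langle B(u,u),v\rangle=\langle B(u,z),v\rangle$. Hence
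\[
\tfrac d{dt}\|v\|\le-\gamma\|v\|+C\|z\|(\|v\|+\|z\|).
\]
By Gronwall's inequality,
\begin{equation}\label{e.v}
e^{\gamma t}\|v(t)\|\le\|u_0\|+o(1)\quad\text{on }[0,T],\qquad e^{\gamma t}\|v(t)\|\le CT\quad\text{on }[0,3T].
\end{equation}

The first coefficient satisfies
\[
e^{3\gamma T}\yy(v(3T))=\yy(u_0)+\int_0^{3T}e^{\gamma t}\bb(u)\,dt .
\]
By \eqref{e.v}, the integral over $[0,T]$ is at most $C_0\|u_0\|^2+o(1)$ in absolute value. On $[T,3T]$ we have $\|u-z_1\|\le CTe^{-\gamma t}$, so $e^{\gamma t}|\bb(u)-\bb(z_1)|\le CT^2e^{-\gamma t/2}$. Since $e^{\gamma t}\bb(z_1)=\kappa^2\bb(\mathsf x)$, the integral over $[T,3T]$ equals $\kappa^2X+o(1)$.

For the other modes write $u=v^\sharp+f$, where $f=\yy(v)e_1+z$. Then
\[
|\langle B(u,u),v^\sharp\rangle|=|\langle B(u,f),v^\sharp\rangle|\le C\|u\|\|f\|\|v^\sharp\| .
\]
On $[2T,3T]$ both $\|u\|$ and $\|f\|$ are at most $CTe^{-\gamma(t-T)}$. So there $\frac d{dt}\|v^\sharp\|\le-\gamma_2\|v^\sharp\|+CT^2e^{-2\gamma(t-T)}$. Together with \eqref{e.v} at $t=2T$, this gives
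\[
\|v^\sharp(3T)\|\le CT^3e^{-2\gamma T}e^{-\min\{\gamma_2,2\gamma\}T}=o(e^{-3\gamma T}),
\]
and \eqref{e.sensor} follows.

{\it Step 2: Amplification.} Suppose that $\omega$ is tame on $[0,L]$ and $\pm Y\ge c/2$. Tameness also gives $|Y|\le CT$. For large $T$ we thus have $u(3T)\in\Cc_\pm$ and $\frac c4e^{-3\gamma T}\le|\yy(u(3T))|\le r$. The error in \eqref{e.reg} is $Ce^{-4\gamma T}\le\theta'\frac c4e^{-3\gamma T}$. So Proposition \ref{p.wells} applies to each of the remaining blocks in turn, and their number was chosen so that $u(L)\in\Wc_\pm$. By \eqref{e.sensor}, for tame $\omega$ we have proved
\begin{align}
u_0\in\Wc_\pm,\quad\kappa^2|X|\le c/4\quad&\Longrightarrow\quad u(L)\in\Wc_\pm,\label{e.keep}\\
u_0\in B_R,\quad s\kappa^2X\ge R+C_0R^2+c\quad&\Longrightarrow\quad u(L)\in\Wc_s.\label{e.flip}
\end{align}

{\it Step 3: The law of $X$.} The linear map $\dot\omega_{\mathbf d}\mapsto\mathsf x$ from $L^2(T,2T)$ to $L^2(T,3T;H)$ has norm at most $1/\zeta$. Its squared Hilbert--Schmidt norm is at most $T/(2\zeta)$. Diagonalizing the quadratic form $X$, we get $X=\eps\sum_i\alpha_ig_i^2$ with independent standard Gaussians $g_i$, where
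\[
|\alpha_i|\le\varpi,\qquad\sum_i|\alpha_i|\le CT,\qquad\sum_i\alpha_i=\int_T^{2T}\!\!\int_0^{3T-t'}\bb(e^{-tA'}q)\,dt\,dt'=T(\bar q+o(1)).
\]
For $|\lambda|\le1/(4\varpi)$ it follows that
\begin{equation}\label{e.mgf}
\Eb e^{\lambda X/\eps}=\prod_i(1-2\lambda\alpha_i)^{-1/2}\le\exp\Big(\lambda\sum_i\alpha_i+C\lambda^2T\Big).
\end{equation}
With $\lambda=\pm1/(4\varpi)$, Chebyshev's inequality gives
\[
\Pb\{\kappa^2|X|>c/4\}=\Pb\{|X|>4\varpi\}\le C_Te^{-1/\eps}.
\]
Together with \eqref{e.tame} and \eqref{e.keep}, this proves (a). With $\lambda$ small and of sign $-s$, \eqref{e.mgf} gives $\Pb\{sX\le\eps T|\bar q|/2\}\le e^{-c_2T}$ for some $c_2>0$ and all large $T$. If $\eps=1/(18\gamma T)$, then $\eps T|\bar q|/2=|\bar q|/(36\gamma)$. So (b) follows from \eqref{e.tame}, \eqref{e.q} and \eqref{e.flip}.
\end{proof}

\subsection{Placing the windows in the environment}

A window with parameter $T$ must be rare enough for $R_0$ to be square integrable. It must also be frequent enough to dominate the other transitions when $\eps=1/(18\gamma T)$. The frequency $e^{-9\gamma T}$ meets both requirements.

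\begin{proof}[Proof of Theorem \ref{t.counter}]
{\it Step 1: Parameters.} A window of type $n\ge1$ has sign $s_n$, parameter $T_n\ge n$ and length $L_n$. Put
\[
\eps_n=\frac1{18\gamma T_n},\qquad p_n=e^{-9\gamma T_n}=e^{-1/(2\eps_n)},\qquad L_*=T_0+T_0^2/h .
\]
We choose $T_1$ large, and then $T_n$ inductively, so that $\eps_n\le1$, $L_n\ge\max\{1,T_0\}$ and
\begin{equation}\label{e.fast}
L_n+L_*<\frac1{p_n},\qquad\sum_{k>n}L_kp_k\le2^{-n}p_n,\qquad C_{T_k}\le e^{1/(4\eps_n)}\quad\text{for }k<n .
\end{equation}

{\it Step 2: The coefficients.} By Rudolph's theorem \cite{Rud}, an aperiodic ergodic flow has a measurable cross-section whose return times take any two prescribed, rationally independent values. For each $n$ take one with return times $1/p_n$ and $\sqrt2/p_n$. Along each orbit, start a candidate window of type $n$ at every visit to this section. Discard a candidate if it lies within distance $L_*$ of a candidate of higher type. The retained windows are then more than $L_*$ apart.

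Visits to the $k$-th section have frequency at most $p_k$. So the probability that $[-4/p_n,4/p_n]$ meets a candidate of type greater than $n$ is at most $\sum_{k>n}(8/p_n+L_k)p_k\le9\cdot2^{-n}$. By the Borel--Cantelli lemma, for almost every $\sigma$ this does not happen when $n$ is large. For such $n$, each of the intervals $[-3/p_n,0]$ and $[0,3/p_n]$ contains a retained window of type $n$. In particular, all gaps between retained windows are finite.

Divide a gap of length $l>L_*$ into $\lfloor l/T_0\rfloor$ equal parts. Their length lies in $[T_0,T_0+h]$, and we make each part a regular block of level $\eta_0$. The time axis is now tiled by regular blocks and windows. The tiling is measurable in $\sigma$ and commutes with the flow, on an invariant set of full measure. Let $F(\sigma)$ and $Q(\sigma)$ be the values of the coefficients at time $0$. Off this set, take $F=0$ and $Q=(\eta_0e_1,\dots,\eta_0e_N,0)$.

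We have $\|F\|\le F_\infty$ and $\|Q\|_{\rm HS}\le1$, so \eqref{e.gap} holds by the choice of $N$. The columns of $Q$ are bounded in $H^1$. The first $N$ of them give a right inverse with
\[
\int_\Sigma\|R_0\|^2dm\le\eta_0^{-2}+\sum_nL_np_ne^{8\gamma T_n}\le\eta_0^{-2}+C\sum_nT_ne^{-\gamma T_n}<\infty .
\]
Thus Assumption \ref{a.ns} is satisfied.

{\it Step 3: Concentration in alternating wells.} Fix a typical $\sigma$, and let $\tau>0$ be the end of the tile containing time $0$. For large $n$, the last window of type $n$ before time $0$ starts after $-3/p_n$. Up to time $\tau$ it is followed by at most $C/p_n$ tiles, each of which is a regular block of level $\eta_0$ or a window of type less than $n$.

Let $\eps=\eps_n$. Apply Lemma \ref{l.tail} at the start of that window and Proposition \ref{p.window}(b) across it. To the later tiles apply Proposition \ref{p.window}(a) or \eqref{e.tame}. Stationarity, the Markov property and \eqref{e.fast} give
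\[
\mu^{\eps_n}_{\beta_\tau\sigma}(H\setminus\Wc_{s_n})\le Ce^{-1/\eps_n}+e^{-c_1/\eps_n}+Cp_n^{-1}e^{1/(4\eps_n)}e^{-1/\eps_n}\le Ce^{-c_3/\eps_n},
\]
where $c_3=\min\{c_1,1/4\}$. To return to time $0$, put
\[
\Wc_\pm(\sigma)=\{u\in B_R:\dist(\Phi_{0,\tau,\sigma}u,\Wc_\pm)\le c/2\}.
\]
These sets are closed and disjoint. For small $\eps$ and all $u\in B_R$, we have $\|\Phi^\eps_{0,\tau,\sigma}u-\Phi_{0,\tau,\sigma}u\|\le c/2$ with probability at least $1/2$. Therefore
\[
\mu_\sigma^{\eps_n}(H\setminus\Wc_{s_n}(\sigma))\le\mu_\sigma^{\eps_n}(B_R^c)+2\mu^{\eps_n}_{\beta_\tau\sigma}(H\setminus\Wc_{s_n}),
\]
and \eqref{e.main} holds with $c_*=c_3/2$.

{\it Step 4: No limit and no LDP.} A weak limit of $\mu^\eps_\sigma$ would give full mass to each of two disjoint closed sets, which is impossible. Suppose that an LDP held with a rate function $I$. The lower bound along even $n$ and along odd $n$ would give $I\ge c_*$ on each of the open sets $H\setminus\Wc_\pm(\sigma)$. These two sets cover $H$, so $\inf_HI\ge c_*$. This contradicts the upper bound for the closed set $H$.

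{\it Step 5: Constant noise.} Keep $F$, and take $Q=(\eta_0e_1,\dots,\eta_0e_N,0)$ at all times. Then $\Kc$ is bounded, because $C_1F_\infty^2<\gamma_{N+1}$. When time $0$ lies in the part $[T_n,3T_n]$ of a window of type $n$, we have $\Ec\le\gamma^{-1}F_\infty^2e^{-\gamma T_n}$. This event has positive measure for large $n$, so $\Df=0$ by \eqref{e.calm}.

Finally, the path $\omega=0$ is tame and gives $X=0$. So the deterministic flow across any tile maps each well into itself. By pullback attraction, $\Ac(\beta_\tau\sigma)=\Phi_{0,\tau,\sigma}\Ac(\sigma)$ meets both $\Wc_+$ and $\Wc_-$. Hence $\Ac(\sigma)$ has at least two points.
\end{proof}

\end{document}
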